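\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defintro}[thmintro]{Definition}
\newtheorem{exintro}[thmintro]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Pp}{{\mathcal{P}}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Md}{\text{-}\mathbf{Mod}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kA}{{{}_k\A}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\gen}{{\mathrm{gen}}}
\newcommand{\Ext}{\mathrm{Ext}}
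\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\summ}{\mathrm{sum}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of the generalized comparison theorem]{A short proof of the generalized comparison theorem in functor homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized comparison theorem of Djament and Touz\'e expresses functor homology over an $\mathbb{F}_p$-linear additive category in terms of generic homology of strict polynomial functors. We give a short proof of it. The strong comparison theorem of Franjou, Friedlander, Scorichenko and Suslin is not used, and is reproved along the way. The key point is an explicit formula which factors the infinitely iterated Frobenius morphism of a symmetric power through an injective functor. We also reduce the number of Frobenius twists in the statement, and we show that the comparison map is onto in all degrees.
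\end{abstract}

\maketitle

\section{Introduction}

Functors from a small category $\C$ to vector spaces over a field $k$ are modules over a ring with several objects $k[\C]$, in the sense of Mitchell \cite{Mi72}. Functor homology is the study of $\Ext$ and $\Tor$ between such modules. When $\C$ is the category $\Proj_R$ of finitely generated projective modules over a ring $R$, it is closely tied to the stable homology of the groups $\mathrm{GL}_n(R)$ with twisted coefficients. It is hard to compute directly. An effective method is to compare it with the homology of the strict polynomial functors of Friedlander and Suslin \cite{FS}.

When $R$ is a large enough finite field, this is achieved by the \emph{strong comparison theorem} \cite[Thm 3.10]{FFSS}; see also \cite{Ku98}. Djament and Touz\'e extended this result to all additive $\Fp$-linear categories in their \emph{generalized comparison theorem} \cite[Thm 10.2]{DT1}, published in \cite{DT2}. In both versions the proof takes the strong comparison theorem as an input, then removes the condition on the size of the field, and finally changes the source category. The purpose of this article is to give a direct proof, starting from the formal properties of strict polynomial functors.

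\subsection{The main results}

We fix an infinite perfect field $k$ of characteristic $p$ containing $\Fq$, with $q=p^r$. For $j\in\ZZ$, we write $v^{[j]}$ for the $rj$-th Frobenius twist of a $k$-vector space $v$. It comes with an additive bijection $v\to v^{[j]}$, $x\mapsto x^{[j]}$, such that $(\lambda x)^{[j]}=\lambda^{q^j}x^{[j]}$.

Let $\A$ be a small additive $\Fq$-linear category, and let $\pi:\A^\op\to k\Md$ and $\rho:\A\to k\Md$ be $\Fq$-linear functors. They are modules over $\kA=k\otimes_\ZZ\A$, and so are their twists $\rho^{[j]}:a\mapsto\rho(a)^{[j]}$. Let $F$ and $G$ be strict polynomial functors of bounded degree over $k$, with homogeneous components $F_d$ and $G_d$. None of these functors is required to have finite-dimensional values. We extend $F$ and $G$ to all vector spaces by filtered colimits, and we put $\pi^*F=F\circ\pi$ and $\rho^*G=G\circ\rho$.

A family of vector spaces $T=(T_j)_{j\in J}$ indexed by a finite set $J\subset\ZZ$ defines a contravariant functor
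\[F\langle T\rangle(v)=F\Big(\bigoplus_{j\in J}\Hom_k(v^{[j]},T_j)\Big)\;.\]
The family of interest is $T(\rho)=(\pi\otimes_{\kA}\rho^{[j]})_{j\in J}$.

\begin{defintro}\label{def-adm}
The set $J$ is \emph{admissible} for $(F,G)$ if there is an integer $s\ge1$ such that $F$ and $G$ have degrees at most $q^s$ and $J$ contains:
\begin{enumerate}
\item[(a)] all the integers $j$ with $|j|<s$;
\item[(b)] the integer $s$, if $F_1\ne0$ and $G_{q^s}\ne0$;
\item[(c)] the integer $-s$, if $F_{q^s}\ne0$ and $G_1\ne0$.
\end{enumerate}
When the degrees are less than $q^s$, only (a) matters.
\end{defintro}

\begin{thmintro}[generalized comparison]\label{thm-main}
Assume that $J$ is admissible for $(F,G)$. Let $e$ be a positive integer such that
\[\Tor_i^{\kA}(\pi,\rho^{[j]})=0\quad\text{for $0<i<e$ and $j\in J$.}\]
Then the natural comparison map
\[\Psi:\Tor_i^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_i^\gen(F\langle T(\rho)\rangle,G)\]
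is bijective for $i<e$, and surjective for all $i$.
\end{thmintro}

The choice $J=\{s-s^2,\dots,s-1\}$ gives \cite[Thm 10.2]{DT1}, with the same vanishing hypothesis and the same map; see section \ref{subsec-csq}. Theorem \ref{thm-main} is a little stronger. For degrees less than $q^s$ it needs $2s-1$ twists instead of $s^2$, and surjectivity is not limited to $i\le e$.

The statement in \cite{DT1} allows degrees equal to $q^s$. Its set $J$ then remains admissible, except in case (b), and in case (c) when $s=1$. In these two cases the printed statement has to be corrected, as the next example shows. (The inequality on degrees is strict in \cite[Thm 2]{DT2}.)

\begin{exintro}
Take $\A=\Proj_\Fq$, $\pi=\Hom_\Fq(-,k)$, $\rho=k\otimes_\Fq-$, $F(v)=v$ and $G(v)=v^{[s]}$. Since $\rho^*G\simeq\rho$, the source of $\Psi$ is $k$ in degree $0$. The components of $F\langle T(\rho)\rangle$ have degrees $q^j$ with $j\in J$, so the target is zero unless $s\in J$. If we exchange $F$ and $G$, the target is zero unless $-s\in J$.
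\end{exintro}

We also recover the $\FF$-linear form of the theorem \cite[Thm 10.8]{DT1}, \cite[Thm 2]{DT2}.

\begin{corintro}\label{cor-lin}
Assume that $\A$, $\pi$ and $\rho$ are linear over a subfield $\FF\subset k$, and that $\Tor_i^{\kA}(\pi,\rho)=0$ for $0<i<e$. If $\FF$ is finite, take $\Fq=\FF$ and assume that $\{0\}$ is admissible for $(F,G)$; this holds when the degrees are less than $q$. Then the comparison map
\[\Tor_i^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_i^\gen\big(F\circ\Hom_k(-,\pi\otimes_{\kA}\rho),G\big)\]
is bijective for $i<e$, and surjective for all $i$.
\end{corintro}

\subsection{The method, and its relation to earlier work}

We first treat $\A=\Proj_\Fq$, for all $q$ and all degrees at once. Lemma \ref{lm-trace} shows that higher extensions with values in a symmetric power are killed by iterating the Frobenius morphism. This reduces the comparison to degree zero. If all the twists $v^{[j]}$ are allowed, degree zero amounts to the description of additive polynomials. A count of multidegrees then discards the twists outside $J$. The general case follows by resolving $\rho$.

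The vanishing deduced from lemma \ref{lm-trace} is due to Kuhn \cite{KuIII}. It is a functorial counterpart of results of Carlsson \cite{Ca} and of Campbell and Selick \cite{CS} on injective unstable modules. Its use for comparison theorems goes back to \cite{Ku98} and \cite[Section 2]{FFSS}, and injective functors are described as quotients of symmetric algebras in \cite{KuI}. Lemma \ref{lm-Schwartz} is due to Schwartz. The map $\Psi$, and the idea of reducing to $\Proj_\Fq$ by an adjunction and a simplicial resolution, are those of Djament and Touz\'e.

What we add is the proof of the vanishing by the closed formula \eqref{eq-trace}, for which we know no reference, the simultaneous treatment of all twists, and a lighter reduction to $\Proj_\Fq$. The proof in \cite{DT1} uses two substantial results of \cite{FFSS}: the strong comparison theorem, and the stability of $\Ext$ under Frobenius twists. We use neither. We also dispense with the descent along extensions of finite fields and the rearrangement of $s^2$ twists in \cite[Section 8]{DT1}, the auxiliary comparison map of \cite[Section 9]{DT1}, the $\aleph$-additivization of $\A$, the Hurewicz theorem, and the resolution of $\pi$.

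\subsection{Organization of the paper}

Section \ref{sec-prereq} collects the standard facts that we need. Section \ref{sec-Fq} deals with $\Proj_\Fq$. In section \ref{sec-gen} we construct $\Psi$, prove theorem \ref{thm-main} and derive its consequences.

\subsection{Notations}

Unadorned tensor products of vector spaces are over $k$, and $v^\vee$ is the dual of $v$. A tensor product of complexes means its total complex, and a simplicial object is regarded as a complex by the alternating sum of its faces. We let $t=k\otimes_\Fq-$, and we view an $\Fq$-vector space $V$ as a subset of $tV$. The rule $x\mapsto x^{[j]}$, for $x\in V$, extends to a natural $k$-linear isomorphism $tV\simeq(tV)^{[j]}$. These isomorphisms and their inverses are the components of natural maps
\[\diag:tV\to\bigoplus_{j\in J}(tV)^{[j]}\;,\qquad\summ:\bigoplus_{j\in J}(tV)^{[j]}\to tV\;.\]
For a functor $H$ on $\Proj_k$ of either variance, we put $H^J(v)=H(\bigoplus_{j\in J}v^{[j]})$.

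\section{Prerequisites on functor categories}\label{sec-prereq}

\subsection{Strict polynomial functors}

As $k$ is infinite, the strict polynomial functors of bounded degree form a full abelian subcategory $\Pp_0$ of $k[\Proj_k]\Md$. Let $\Pp_n$ be the full subcategory of the functors $K$ such that $v\mapsto K(v^{[n]})$ lies in $\Pp_0$. Each $\Pp_n$ is equivalent to $\Pp_0$, and there are exact inclusions $\Pp_0\subset\Pp_1\subset\cdots$. An object $K$ of $\Pp_n$ is a finite sum of components $K_d$, $d\in q^{-n}\mathbb{N}$, on which a scalar $\lambda$ acts by $\lambda^d$. We call $K$ \emph{finite} if its values are finite-dimensional.

Let $S_\infty(v)=\bigcup_nS(v)^{1/q^n}$ be the perfect closure of the symmetric algebra of $v$. It consists of the polynomials in a basis of $v$ with exponents in $\mathbb{N}[1/q]$. Let $Q_\infty^{d,a}(v)$ be the part of degree $d$ of $S_\infty(v^{\oplus a})$. It is the increasing union, over the $n$ such that $dq^n\in\mathbb{N}$, of the subfunctors
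\[Q_n^{d,a}(v)=S^{dq^n}(v^{\oplus a})^{1/q^n}\simeq S^{dq^n}\big((v^{[-n]})^{\oplus a}\big)\;.\]
We write $\iota_1,\dots,\iota_a$ for the inclusions $v\to v^{\oplus a}$, and $(e_\beta)$ for standard bases. We use the following facts, transported from $\Pp_0$ to $\Pp_n$. See \cite[Sections 2 and 3]{FS} for the first two. The third one is the sum-diagonal adjunction, see \cite[proof of Thm 1.7]{FFSS}.

\begin{enumerate}
\item[(P1)] The homogeneous objects of $\Pp_n$ of a given degree are the modules over a finite-dimensional Schur algebra, and the finite ones are the finite-dimensional modules. Every finite object of $\Pp_0$ is a quotient of a finite sum of divided power functors $v\mapsto\Gamma^m(v^{\oplus a})$.
\item[(P2)] For $K$ in $\Pp_n$ we have $\Hom(K,Q_n^{d,a})\simeq K_d(k^a)^\vee$. The isomorphism evaluates a morphism on $k^a$ and substitutes $\delta_{\alpha\beta}$ for the variable $\iota_\alpha(e_\beta)$. Hence $Q_n^{d,a}$ is injective in $\Pp_n$, and every finite object embeds in a finite sum of such functors.
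\item[(P3)] Let $M(v_1,\dots,v_c)$ be homogeneous in each variable, and strict polynomial after twisting each variable by $[n]$. For $K$ in $\Pp_n$, the extensions in $\Pp_n$ from $M(v,\dots,v)$ to $K$ are the extensions of multifunctors from $M$ to $K(v_1\oplus\dots\oplus v_c)$. In particular they vanish if the latter has no component with the multidegree of $M$.
\end{enumerate}

\subsection{Generic homology and towers}\label{subsec-towers}

Given $G$ in $\Pp_0$, choose projective resolutions $P^n\to G$ in $\Pp_n$ and chain maps $P^{n+1}\to P^n$ over the identity of $G$. Let $Y$ be a contravariant functor such that $v\mapsto Y(v^{[n]})$ is strict polynomial of bounded degree for $n$ large. Since $k$ is infinite, tensor products over Schur algebras can be computed over $k[\Proj_k]$. So we have
\[\Tor_i^{\Pp_n}(Y,G)=H_i(Y\otimes_{k[\Proj_k]}P^n)\;,\qquad\Tor_i^\gen(Y,G)=\lim_n\Tor_i^{\Pp_n}(Y,G)\;.\]
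The second formula is the definition of generic homology in \cite{DT1}, with the number of twists running over the multiples of $r$. To identify maps, we use the universal property of left derived functors \cite[Thm 2.4.7]{Weibel}:
\begin{enumerate}
\item[(U)] A morphism from a homological $\delta$-functor on $\Pp_n$ to $\Tor_*^{\Pp_n}(Y,-)$ is determined by its component of degree $0$.
\end{enumerate}

A tower of vector spaces $(B_n)$ is \emph{pro-zero} if for each $n$ some map $B_{n'}\to B_n$ is zero. A morphism of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. It then induces an isomorphism on limits. Pro-zero towers form a Serre class, so the five lemma and the comparison of first quadrant spectral sequences hold for pro-isomorphisms.

\subsection{Schwartz's finiteness lemma}

The next lemma is essentially \cite[Prop 10.1]{FLS}. We recall the argument, since our coefficients lie in $k$.

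\begin{lm}\label{lm-Schwartz}
If $H\in\Pp_0$ is finite, then $t^*H$ has a resolution by finitely generated projectives in $k[\Proj_\Fq]\Md$. Hence $\Ext^i_{k[\Proj_\Fq]}(t^*H,-)$ commutes with filtered colimits, and it is finite-dimensional on functors with finite-dimensional values.
\end{lm}

\begin{proof}
Let $\Delta X(V)$ be the kernel of the split surjection $X(V\oplus\Fq)\to X(V)$. The functor $\Delta$ is exact. It preserves finitely generated projectives, because $k[\Hom(W,-\oplus\Fq)]$ is a finite sum of copies of $k[\Hom(W,-)]$. Some power of $\Delta$ kills $t^*H$. Say that a functor is $fp_n$ if it has a projective resolution which is finitely generated in degrees $\le n$. It is enough to show that a functor $X$ with finite-dimensional values is $fp_n$ whenever $\Delta X$ is.

For $n=0$, let $X'\subset X$ be generated by $X(0)$ and by finitely many generators of $\Delta X$. Then $X/X'$ vanishes at $0$ and is killed by $\Delta$, so it is zero. For $n>0$, choose an exact sequence $0\to X''\to P\to X\to0$ with $P$ finitely generated projective. By Schanuel's lemma $\Delta X''$ is $fp_{n-1}$. By induction so is $X''$, hence $X$ is $fp_n$.
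\end{proof}

\section{Comparison over $\Proj_\Fq$}\label{sec-Fq}

In this section, an undecorated $\Ext$ is computed in $k[\Proj_\Fq]\Md$.

\subsection{A factorization of the Frobenius morphism}

The idea of the next proof is that, if $N$ is a power of $p$, the formal sum $y=\sum_{i\in\ZZ}x^{N^i}$ satisfies $y^N=y$.

\begin{lm}\label{lm-trace}
The inclusion $t^*Q_n^{d,a}\subset t^*Q_\infty^{d,a}$ factors through an injective object of $k[\Proj_\Fq]\Md$.
\end{lm}

\begin{proof}
Put $D=dq^n$, and let $L$ be a finite extension of $\Fq$ with $N>D$ elements. For $V$ in $\Proj_\Fq$, put $W=V^{\oplus a}$ and
\[B(V)=S(tW)/(x^N-x\;:\;x\in W)\;.\]
The map $x\mapsto x^N-x$ is $\Fq$-linear, so it is enough to impose these relations on a basis of $W$. The algebra $L[z_1,\dots,z_c]/(z_i^N-z_i)$ is that of all functions $L^c\to L$. Hence evaluation gives a natural isomorphism
\[B(V)\otimes_\Fq L\simeq\Map\big(\Hom_\Fq(V,L^a),\,k\otimes_\Fq L\big)\;.\]
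The right-hand side is an injective functor of $V$, as it represents the exact functor $X\mapsto\Hom_k(X(L^a),k\otimes_\Fq L)$. So its direct summand $B$ is injective.

We define a natural $k$-linear map $\tau:S(tW)\to Q_\infty^{d,a}(tV)$ by setting, for all $m\ge0$ and $x_1,\dots,x_m\in W$,
\begin{equation}\label{eq-trace}
\tau(x_1\cdots x_m)=\sum_{\substack{(i_1,\dots,i_m)\in\ZZ^m\\N^{i_1}+\dots+N^{i_m}=D}}\big(x_1^{N^{i_1}}\cdots x_m^{N^{i_m}}\big)^{1/q^n}\;.
\end{equation}
The sum is finite. Indeed, if $m$ powers of $N$ add up to a real number $c$, the largest lies in $[c/m,c]$; this leaves finitely many choices for it, and we conclude by induction on $m$. The formula is symmetric and $\Fq$-multilinear in the $x_l$, so $\tau$ is well defined.

We claim that $\tau(x^Nx_1\cdots x_m)=\tau(xx_1\cdots x_m)$ for $x\in W$. In the sum on the left, let $\ZZ/N$ rotate the indices attached to the $N$ copies of $x$. The summand is constant on each orbit, and orbits other than fixed points have cardinal divisible by $p$. At a fixed point the $N$ indices have a common value $i$. Together they contribute $N^{i+1}$ to the constraint and $x^{N^{i+1}}$ to the product. Taking $i+1$ as a new index proves the claim. Thus $\tau$ factors through $B$.

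Finally take $m=D$ in \eqref{eq-trace}. Since $N>D$, each $N^{i_l}$ is at most $1$, and so all of them equal $1$. Therefore $\tau$ restricts on $S^D(tW)$ to the natural isomorphism $x_1\cdots x_D\mapsto(x_1\cdots x_D)^{1/q^n}$ onto $Q_n^{d,a}(tV)$. The lemma follows.
\end{proof}

\subsection{Comparison of $\Ext$}

Let $H\in\Pp_0$ and $K\in\bigcup_n\Pp_n$ be finite. For $n$ large, the exact functor $t^*$ and the morphism $H(\diag):t^*H\to t^*(H^J)$ induce a map
\[\Phi:\Ext^*_{\Pp_n}(H^J,K)\to\Ext^*(t^*H,t^*K)\;.\]
These maps are compatible with an increase of $n$, and with pullback along the projections $H^{J'}\to H^J$ for $J\subset J'$. We first let $J$ exhaust $\ZZ$. Put $J_n=\{-n,\dots,n\}$ and
\[E^*(H,K)=\colim_n\Ext^*_{\Pp_n}(H^{J_n},K)\;.\]

\begin{pr}\label{pr-all}
The map $\Phi:E^*(H,K)\to\Ext^*(t^*H,t^*K)$ is an isomorphism.
\end{pr}

\begin{proof}
\emph{Step 1: symmetric powers.} We fix $d$ and $a$, drop them from the notation, and show that the following map is bijective (the equality comes from lemma \ref{lm-Schwartz}):
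\begin{equation}\label{eq-Q}
\colim_nE^*(H,Q_n)\xrightarrow{\ \Phi\ }\colim_n\Ext^*(t^*H,t^*Q_n)=\Ext^*(t^*H,t^*Q_\infty)\;.
\end{equation}
The source equals $\colim_n\Ext^*_{\Pp_n}(H^{J_n},Q_n)$, so it vanishes in positive degrees by (P2). So does the target, by lemma \ref{lm-trace}. Hence in degree $0$ both sides are exact functors of $H$, and the class of finite $H$ for which \eqref{eq-Q} is bijective is stable under finite sums, kernels and cokernels. The functor $\Gamma^m(v^{\oplus b})=((v^{\oplus b})^{\otimes m})^{\mathfrak{S}_m}$ is the kernel of a morphism between finite sums of tensor powers. By (P1) we may therefore assume that $H(v)=v^{\otimes m}$.

By (P2), the source of \eqref{eq-Q} then has a basis indexed by the sequences $(j_l,\alpha_l)_{1\le l\le m}$ in $\ZZ\times\{1,\dots,a\}$ such that $\sum_lq^{j_l}=d$. The corresponding morphism is
\[x_1^{[j_1]}\otimes\dots\otimes x_m^{[j_m]}\mapsto\prod_l\iota_{\alpha_l}(x_l)^{q^{j_l}}\]
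on the summand $v^{[j_1]}\otimes\dots\otimes v^{[j_m]}$ of $H^{J_n}(v)$, and zero on the other summands.

On the other side, a morphism $\phi:t^*H\to t^*Q_\infty$ gives an element $f=\phi(e_1\otimes\dots\otimes e_m)$ of $Q_\infty(k^m)$. This is a homogeneous polynomial of degree $d$, with exponents in $\mathbb{N}[1/q]$, in the variables $X_{l,\alpha}=\iota_\alpha(e_l)$. For $x_1,\dots,x_m\in V$, naturality shows that $\phi(x_1\otimes\dots\otimes x_m)$ is obtained from $f$ by substituting $\iota_\alpha(x_l)$ for $X_{l,\alpha}$. So $f$ determines $\phi$, and the multilinearity of $\phi$ makes $f$ formally additive and $\Fq$-linear in each group of variables $X_{l,1},\dots,X_{l,a}$.

Now $f$ is an ordinary polynomial in suitable $q^n$-th roots of the variables. Additive polynomials are combinations of the $p^i$-th powers of single variables, and $\Fq$-linearity forces $p^i$ to be a power of $q$. Therefore $f$ is a linear combination of the monomials $\prod_lX_{l,\alpha_l}^{q^{j_l}}$ with $\sum_lq^{j_l}=d$. These monomials are linearly independent, and they correspond to the images under $\Phi$ of the basis above. Thus \eqref{eq-Q} is bijective.

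\emph{Step 2: dimension shifting.} By (P2) there are inclusions $K\subset Q_n\subset Q_{n+1}\subset\cdots$, where $Q_n$ now stands for a finite sum of functors $Q_n^{d,a}$. Take the colimit over $n$ of the long exact sequences attached to $0\to K\to Q_n\to Q_n/K\to0$, on both sides of $\Phi$. By step 1, $\Phi$ is bijective on the terms coming from $Q_n$. Assume that $\Phi$ is bijective in degree $i-1$ for all finite $K$, which is trivial for $i=0$. The four lemma shows that it is injective in degree $i$ for all finite $K$, in particular for the functors $Q_n/K$. The five lemma then shows that it is bijective in degree $i$.
\end{proof}

\begin{thm}\label{thm-Ext}
Let $H$ and $K$ be finite objects of $\Pp_0$, and let $J$ be admissible for $(H,K)$. Then $\Phi$ induces an isomorphism
\[\colim_n\Ext^*_{\Pp_n}(H^J,K)\simeq\Ext^*(t^*H,t^*K)\;.\]
\end{thm}

\begin{proof}
By proposition \ref{pr-all}, it suffices to show that the projection $H^{J_n}\to H^J$ induces an isomorphism on $\Ext^*_{\Pp_n}(-,K)$ whenever $J\subset J_n$. Decompose $H(\bigoplus_{j\in J_n}v_j^{[j]})$ into components $M_\mu$, where $\mu=(\mu_j)$ is a family of nonnegative integers and $M_\mu$ has degree $\mu_jq^j$ in $v_j$. The projection is split, and its kernel is the sum of the $M_\mu(v,\dots,v)$ such that $\mu_j\ne0$ for some $j\notin J$.

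Suppose that such a summand has a nonzero $\Ext$ with values in some $K_d$. Put $m=\sum_i\mu_i$. Then $H_m\ne0$ and $K_d\ne0$. By (P3), the numbers $\mu_iq^i$ are integers with sum $d$. Let $s$ be as in definition \ref{def-adm}, so that $|j|\ge s$ by (a).
\begin{itemize}
\item If $j\ge s$, then $q^s\le\mu_jq^j\le d\le q^s$. Hence $j=s$, $d=q^s$ and $m=1$, which contradicts (b).
\item If $j\le-s$, then $q^s\le q^{-j}\le\mu_j\le m\le q^s$. Hence $j=-s$, $m=q^s$ and $d=1$, which contradicts (c).\qedhere
\end{itemize}
\end{proof}

\begin{rk}
If $H$ and $K$ are homogeneous of the same degree $d\le q$, then $J=\{0\}$ is admissible. In this case theorem \ref{thm-Ext} is the strong comparison theorem \cite[Thm 3.10]{FFSS}, with scalars extended to $k$.
\end{rk}

\subsection{Comparison of $\Tor$}

Let $Y$ and $G$ be strict polynomial functors of bounded degree, not necessarily finite, with $Y$ contravariant. The morphism $Y(\summ):t^*Y\to t^*(Y^J)$ and restriction along $t$ give maps
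\[\Phi'_n:\Tor_i^{k[\Proj_\Fq]}(t^*Y,t^*G)\to\Tor_i^{\Pp_n}(Y^J,G)\;.\]
They are compatible with long exact sequences in each variable, and they make sense for all $G$ in $\Pp_n$. We regard the source as a constant tower.

\begin{cor}\label{cor-Tor}
If $J$ is admissible for $(Y,G)$, then $(\Phi'_n)$ is a pro-isomorphism in each degree.
\end{cor}

\begin{proof}
Assume first that $Y$ and $G$ are finite, and put $H(v)=Y(v^\vee)$ and $K(v)=G(v^\vee)^\vee$. The transpose of $\summ$ is $\diag$, so the transpose of $\Phi'_n$ is the map $\Phi$ for $(H,K)$. Its source and target are finite-dimensional in each degree, by (P1) and lemma \ref{lm-Schwartz}. By theorem \ref{thm-Ext}, its kernels and cokernels form direct systems with zero colimit, so each of their terms maps to zero at a later stage. The dual towers are therefore pro-zero.

In general, (P1) shows that $Y$ and $G$ have finite filtrations whose layers have the form $Z\otimes M$, with $Z$ a finite simple functor and $M$ a vector space. The set $J$ is admissible for the pairs of simple functors which occur. Both sides of $\Phi'_n$ commute with $-\otimes M$, which preserves pro-isomorphisms. The five lemma finishes the proof.
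\end{proof}

\section{Comparison over an additive category}\label{sec-gen}

We keep the notations of the introduction, and $J$ is admissible for $(F,G)$. We take $n\ge-\min J$, so that $v\mapsto F\langle T\rangle(v^{[n]})$ is strict polynomial of bounded degree for every family $T$.

\subsection{Construction of the comparison map}

A linear map $f:v\to\rho(a)$, with $v$ finite-dimensional, defines a linear map
\[\eta_f:\pi(a)\to\bigoplus_{j\in J}\Hom_k(v^{[j]},\pi\otimes_{\kA}\rho^{[j]})\;,\qquad z\mapsto\big(w^{[j]}\mapsto z\otimes f(w)^{[j]}\big)_{j\in J}\;.\]
For any functor $P$ on $\Proj_k$, the space $P(\rho(a))$ is the colimit of the $P(v)$ over all such $f$. We define
\begin{align*}
\theta:\pi^*F\otimes_{k[\A]}\rho^*P&\to F\langle T(\rho)\rangle\otimes_{k[\Proj_k]}P\;,\\
x\otimes P(f)(y)&\mapsto F(\eta_f)(x)\otimes y\;.
\end{align*}
This is well defined because $\eta_{\rho(\alpha)f}=\eta_f\circ\pi(\alpha)$ for $\alpha:a\to a'$, and $\eta_{fg}=g^*\circ\eta_f$ for $g:v'\to v$. The formula is natural in $F$, $P$, $\pi$ and $\rho$.

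Let $C\to\pi^*F$ be a projective resolution over $k[\A]$, and let $(P^n)$ be the tower of resolutions of $G$ from section \ref{subsec-towers}. We obtain a tower of chain maps, natural in $\rho$:
\begin{equation}\label{eq-chain}
C\otimes_{k[\A]}\rho^*P^n\to\pi^*F\otimes_{k[\A]}\rho^*P^n\xrightarrow{\ \theta\ }F\langle T(\rho)\rangle\otimes_{k[\Proj_k]}P^n\;.
\end{equation}
Since $\rho^*$ is exact, $\rho^*P^n$ is a resolution of $\rho^*G$. So \eqref{eq-chain} induces maps
\[\Psi_n:\Tor_*^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_*^{\Pp_n}(F\langle T(\rho)\rangle,G)\;,\]
and the comparison map is $\Psi=\lim_n\Psi_n$. For a fixed $n$, the map $\Psi_n$ makes sense for all $G$ in $\Pp_n$. By the horseshoe lemma it is a morphism of $\delta$-functors of $G$, equal to $\theta$ in degree $0$.

\subsection{The case of a free functor $\rho$}

We call $\rho$ \emph{free} if it is a direct sum of functors of the form $k\otimes_\Fq\A(b,-)$.

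\begin{pr}\label{pr-free}
If $\rho$ is free, then $(\Psi_n)$ is a pro-isomorphism in each degree.
\end{pr}

\begin{proof}
Put $Y=F\circ\Hom_k(-,\pi\otimes_{\kA}\rho)$. The set $J$ is admissible for $(Y,G)$. By corollary \ref{cor-Tor}, it suffices to identify $(\Psi_n)$ with the maps $(\Phi'_n)$ attached to $(Y,G)$.

Assume first that $\rho=t\circ h$ with $h=\A(b,-)$. Then $\rho^{[j]}\simeq\rho$, and $\pi\otimes_{\kA}\rho\simeq\pi(b)$ by the Yoneda lemma over $k\otimes_\Fq\A$. Hence $F\langle T(\rho)\rangle\simeq Y^J$.

Let $\beta:\Proj_\Fq\to\A$ be the $\Fq$-linear functor sending $\Fq$ to $b$. There is a natural map $u:V\to h(\beta V)$, which induces isomorphisms
\[\A(\beta V,a)\simeq\Hom_\Fq(V,h(a))\;,\qquad\pi(\beta V)\simeq\Hom_k(tV,\pi(b))\;.\]
The second one gives $\beta^*\pi^*F\simeq t^*Y$. The first one shows that the exact and sum-preserving functor $h^*$ sends the projective $k[\Hom_\Fq(V,-)]$ to the projective $k[\A(\beta V,-)]$. (As usual, functors on $\Proj_\Fq$ are extended to all vector spaces by filtered colimits.) For $Z$ in $k[\Proj_\Fq]\Md$, consider the map
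\[t^*Y\otimes_{k[\Proj_\Fq]}Z\to\pi^*F\otimes_{k[\A]}h^*Z\;,\qquad x\otimes y\mapsto x\otimes Z(u)(y)\;.\]
For $Z=k[\Hom_\Fq(V,-)]$, the Yoneda lemma identifies it with the identity of $F(\pi(\beta V))$. Applying it to a resolution of $t^*G$ by sums of such functors, we get an isomorphism of $\delta$-functors of $G$:
\begin{equation}\label{eq-adj}
\Tor_*^{k[\Proj_\Fq]}(t^*Y,t^*G)\simeq\Tor_*^{k[\A]}(\pi^*F,\rho^*G)\;.
\end{equation}
For $f=t(u)$, the map $\eta_f$ sends $z\in\Hom_k(tV,\pi(b))$ to $z\circ\summ$. So in degree $0$ the composite of \eqref{eq-adj} and $\Psi_n$ is $x\otimes y\mapsto Y(\summ)(x)\otimes y$. By (U), this composite is $\Phi'_n$ in all degrees.

These identifications are natural in $b$. A general free functor is the filtered union of its finite partial sums, which have the form just treated because $\A$ is additive. For each fixed $n$, all the terms involved commute with this filtered colimit. Hence the identification of $\Psi_n$ with $\Phi'_n$ extends to all free functors, compatibly with the transition maps.
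\end{proof}

\subsection{Proof of theorem \ref{thm-main}}

We use the following observation of Dold \cite{Dold}. A quasi-isomorphism of complexes of vector spaces is a homotopy equivalence. By the Dold--Kan correspondence \cite[Section 8.4]{Weibel}, a weak equivalence of simplicial vector spaces is thus a simplicial homotopy equivalence, and it remains one after any functor is applied degreewise. The same holds for finite families of simplicial vector spaces.

Since $\rho$ is $\Fq$-linear, it has a resolution by free functors, hence a simplicial resolution $\rho_\bullet\to\rho$ by free functors. The naturality of \eqref{eq-chain} gives a tower of commutative squares of complexes:
\[
\begin{tikzcd}
C\otimes_{k[\A]}\rho_\bullet^*P^n\ar{r}\ar{d}&F\langle T(\rho_\bullet)\rangle\otimes_{k[\Proj_k]}P^n\ar{d}{\epsilon_n}\\
C\otimes_{k[\A]}\rho^*P^n\ar{r}&F\langle T(\rho)\rangle\otimes_{k[\Proj_k]}P^n\;.
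\end{tikzcd}
\]
The left map is a quasi-isomorphism, by Dold's observation and because $C$ is degreewise projective. In each simplicial degree, the top map induces a pro-isomorphism in homology by proposition \ref{pr-free}. Filtering by the simplicial degree, we see that it does so on the total complexes. Therefore $\Psi$ identifies with $\lim_nH_*(\epsilon_n)$.

Free functors are projective over $\kA$, because $k$ is a direct factor of the ring $k\otimes_\ZZ\Fq$. A free functor is isomorphic to its twists, so $\rho_\bullet^{[j]}$ is a simplicial projective resolution of $\rho^{[j]}$. Hence the homotopy groups of the $j$-th member of $T(\rho_\bullet)$ are $\Tor_*^{\kA}(\pi,\rho^{[j]})$.

Let $U_\bullet$ be the family of simplicial vector spaces whose normalized complexes are the graded spaces $\Tor_{>0}^{\kA}(\pi,\rho^{[j]})$, $j\in J$, with zero differential. Choosing representing cycles gives a weak equivalence $T(\rho)\oplus U_\bullet\to T(\rho_\bullet)$, where $T(\rho)$ is constant. Its composite with the augmentation is the projection onto $T(\rho)$. By Dold's observation, we may replace $\epsilon_n$ by the map
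\[F\langle T(\rho)\oplus U_\bullet\rangle\otimes_{k[\Proj_k]}P^n\to F\langle T(\rho)\rangle\otimes_{k[\Proj_k]}P^n\]
induced by this projection. The projection has a section, so we have a decomposition of simplicial functors
\[F\langle T(\rho)\oplus U_\bullet\rangle=F\langle T(\rho)\rangle\oplus X_\bullet\;.\]
Thus $\Psi$ is split surjective in every degree $i$, with kernel $\lim_nH_i(X_\bullet\otimes_{k[\Proj_k]}P^n)$. The vanishing hypothesis says that $U_l=0$ for $l<e$. Then $X_l=0$ for $l<e$, and the kernel is zero for $i<e$.\qed

\subsection{Consequences of theorem \ref{thm-main}}\label{subsec-csq}

We first recover the exact form of \cite[Thm 10.2]{DT1}. Put $c=s^2-s$. The hypothesis there is the vanishing of $\Tor_l^{\kA}(\pi^{[-i]},\rho^{[-c]})$ for $0<l<e$ and $0\le i<s^2$. The target is the generic homology of the functors
\[F^\dag(v)=F\Big(\bigoplus_{0\le i<s^2}\Hom_k\big(v,\pi^{[-i]}\otimes_{\kA}\rho^{[-c]}\big)^{[i]}\Big)\qquad\text{and}\qquad v\mapsto G(v^{[c]})\;.\]
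Set $j=i-c$, which runs over $J=\{s-s^2,\dots,s-1\}$. Twisting gives
\[\Tor_*^{\kA}(\pi^{[-i]},\rho^{[-c]})^{[i]}\simeq\Tor_*^{\kA}(\pi,\rho^{[j]})\;,\qquad F^\dag(v)\simeq F\langle T(\rho)\rangle(v^{[c]})\;.\]
So the two hypotheses agree, and the two targets are limits of the same tower, with indices shifted by $c$.

The map of \cite[Section 10.2]{DT1} is built from morphisms in the first variable and from restriction maps. Its component with values in $\Tor^{\Pp_n}_*$ is therefore a morphism of $\delta$-functors of $G\in\Pp_n$. In degree $0$, on a tensor $x\otimes G(f)(y)$, it applies to $x$ the image under $F$ of three successive maps: the diagonal $\pi\to\pi^{\oplus s^2}$, the adjunction units $z\mapsto(w\mapsto z\otimes w)$, and restriction along $f$. Their composite is $\eta_f$, so we obtain $\theta$. By (U), the map of \cite{DT1} is $\Psi$.

\begin{proof}[Proof of corollary \ref{cor-lin}]
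If $\FF$ is finite, apply theorem \ref{thm-main} with $J=\{0\}$. If $\FF$ is infinite, take $q=p$ and any admissible set $J$. For $j\ne0$, choose $\lambda\in\FF$ with $\lambda^{p^j}\ne\lambda$. Being central in $\A$, the element $\lambda$ induces the same endomorphism of $\Tor_*^{\kA}(\pi,\rho^{[j]})$ through either variable. It acts on $\pi$ by $\lambda$ and on $\rho^{[j]}$ by $\lambda^{p^j}$, so these groups vanish in all degrees, including degree $0$. Hence the hypothesis of theorem \ref{thm-main} holds, and $F\langle T(\rho)\rangle=F\circ\Hom_k(-,\pi\otimes_{\kA}\rho)$.
\end{proof}

\end{document}
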